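# Chiral and dual-condensate transitions from Dyson-Schwinger equations: exact coincidence and universal splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the critical behavior of the dressed Polyakov loop obtained from the quark Dyson-Schwinger equation with $U(1)$-valued boundary conditions. At a nondegenerate second order chiral transition we prove that its temperature derivative diverges logarithmically, exactly at the chiral critical temperature. At small quark mass $m$ its peak lies at
$$T_{dec}=\tau+R\,(T_\chi-\tau)+O(m^{4/3}|\ln m|),$$
where $\tau$ and $T_\chi$ locate the steepest descent of the condensate and the peak of the chiral susceptibility. The number $R\approx0.777$ is independent of the gluon propagator and the quark-gluon vertex. For the ladder equation with any positive, smoothly regularized interaction we prove the required nondegeneracy for almost every coupling. For truncations with vector dressing functions it remains a hypothesis. The same singularity occurs in center-invariant moments of the condensate, and we give a center order parameter in which it cancels.

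## I. Introduction

Chiral restoration and deconfinement concern different symmetries of QCD, yet they occur at similar temperatures. The dual condensate, or dressed Polyakov loop [1,2], is a natural probe of their relation: it transforms like the Polyakov loop and is built from the quark propagator. Fischer and Mueller [3], following Ref. [4], computed it from the quark Dyson-Schwinger equation (DSE). In the chiral limit they found $T_c=298(1)$ MeV for the chiral transition and $T_{dec}=299(3)$ MeV for the steepest rise of the dual condensate. At a light quark mass the temperatures separated by a few MeV. A renormalization group study also found closely spaced transitions [5].

Later work traced the coincidence to the chiral transition. Mukherjee, Chen and Huang [6] observed it numerically in the Nambu–Jona-Lasinio (NJL) model. They argued qualitatively that for $m>0$ the dual transition should generally lie above the chiral one. The closest analytical work is that of Benić [7], who obtained the coincidence at $m=0$ from a Landau expansion of the NJL potential. His first estimate gives an inverse square root divergence of the slope, while his evaluation with an approximate gap solution shows a cusp. Marquez et al. [8] found the coincidence numerically in local and nonlocal NJL models, whether or not these are confining.

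These studies do not prove the coincidence for a DSE with gluon exchange, and they do not determine the singularity or the law of the splitting. We address all three points. Mean-field exponents in DSE truncations [9], the scaling of chiral pseudocritical temperatures [10], and scaling analyses of Fourier coefficients in imaginary chemical potential [11] are known. To our knowledge the logarithmic law, the scaling function of the dual condensate, the ratio $R$ and the verification of the hypotheses for general ladder kernels are new.

Section II defines the observables and section III the equations. Section IV states the results and compares them with Ref. [3], and section V concludes. The proofs are given in three appendices.

## II. Order parameters

### A. The dual condensates

The boundary condition $\psi(\vec x,1/T)=e^{i\varphi}\psi(\vec x,0)$ gives the Matsubara frequencies $\omega_n=T(2\pi n+\varphi)$. We write
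$$\theta=\varphi-\pi,\qquad q^2=\omega_n^2+\vec q^{\,2},\qquad \int_q=T\sum_n\int\frac{d^3q}{(2\pi)^3}.$$
For the inverse propagator $S^{-1}=i\gamma_4\omega_nC+i\vec\gamma\cdot\vec q\,A+B$, the condensate and its moments are
$$
\Delta_\varphi=4N_c\int_q\frac{e^{-q^2/\Lambda^2}\,B}{\omega_n^2C^2+\vec q^{\,2}A^2+B^2},\qquad
\Sigma_n=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-in\varphi}\Delta_\varphi . \tag{1}
$$
The dressed Polyakov loop is $\Sigma_1$. The dual scalar dressing $\Sigma_B$ of Ref. [3] is the first moment of $B(\vec 0,\omega_0)$.

### B. Transition temperatures

For $m>0$ we define three temperatures by maxima in a fixed interval around $T_c$:

- $\tau$ maximizes $-\partial_T\Delta_\pi$;
- $T_\chi$ maximizes $\partial_m\Delta_\pi$;
- $T_{dec}$ maximizes $\partial_T\Sigma_1$.

Each function may be multiplied by a smooth positive function of $T$, such as $T^{-2}$ or $T^{-4}$. A bounded vacuum term may be subtracted from the susceptibility. Our results hold for all these conventions.

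## III. Dyson-Schwinger equations for the quark propagator

### A. The truncation scheme

We consider truncations like that of Ref. [3], in which the gluon propagator is a given function of $T$ and the vertex may depend on $A$, $B$ and $C$. We keep a smooth ultraviolet regulator and a bare mass $m$ that does not depend on $T$ or $\varphi$. The DSE is then an equation $F(A,B,C;T,\theta,m)=0$ in a Banach space of dressing functions. It is invariant under
$$
(B,m)\to(-B,-m),\qquad (n,\theta)\to(-n-1,-\theta). \tag{2}
$$

We call $T_c$ a **regular critical point** if the following conditions hold.

**(H1)** At $(T,\theta,m)=(T_c,0,0)$ there is a solution with $B=0$ near which $F$ is smooth. The linearization is Fredholm of index zero in each symmetry sector of (2). Its kernel is spanned by one $B$-mode, even in $\omega_n$.

A symmetric Lyapunov-Schmidt reduction [18] then leaves one smooth equation $f(x;T,\theta,m)=0$ for the amplitude $x$ of this mode. The function $f$ is even in $\theta$ and odd under $(x,m)\to(-x,-m)$.

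**(H2)** With a suitable choice of the signs of $x$ and $f$, at the critical point
$$
f_{xT}>0,\qquad f_{x\theta\theta}<0,\qquad f_{xxx}>0,\qquad f_m<0,\qquad \partial_x\Delta>0 .
$$

**(H3)** The physical solution passes through the solution in (H1). It is continuous in $(T,\theta,m)$ for $T$ near $T_c$ and small $m\ge0$. It is smooth near each point $(T_c,\theta,0)$ with $0<|\theta|\le\pi$.

These conditions describe a generic second order transition that occurs first at the antiperiodic angle.

### B. The ladder approximation

For $A=C=1$ the DSE becomes
$$
B=m+K\!\left[\frac{B}{q^2+B^2}\right],\qquad (K\psi)(p)=\int_qK_T(p-q)\,\psi(q). \tag{3}
$$
We call $K_T(k)$ **admissible** if it has the following properties:

- It is continuous, strictly positive, and even in both $k_4$ and $\vec k$.
- It is smooth in $T$ at fixed Matsubara index.
- It and its $T$-derivatives decay faster than any power of $k$, locally uniformly in $T$.

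The gluon dressings $Z_{L,T}$ and the vertex function $\Gamma$ of Ref. [3], interpolated smoothly in $T$, give the admissible kernel
$$
K_T(k)=g^2C_F\,\Gamma(k)\,\frac{Z_L(k)+2Z_T(k)}{k^2}\,e^{-k^2/\Lambda^2}. \tag{4}
$$
Chiral symmetry breaking is controlled by
$$
\lambda(T,\varphi)=\sup_\psi\frac{\langle\psi,K\psi\rangle}{\langle\psi,q^2\psi\rangle},\qquad \langle\psi,\eta\rangle=\int_q\bar\psi\,\eta . \tag{5}
$$

## IV. Analytical results

### A. The chiral limit and small quark masses

At a regular critical point and $m=0$, the condensate vanishes as $\Delta_\pi\simeq D\sqrt{T_c-T}$. Above $T_c$ it is zero on a plateau $|\theta|\le L(T)$, with $L\simeq\ell\sqrt{T-T_c}$. Both facts follow from Eq. (B1) below. We measure the mass by the temperature scale
$$
t_m=\left[\Delta_\pi(T_c,m)/D\right]^2=\text{const}\cdot m^{2/3}\left[1+O(m^{2/3})\right].
$$
Let $M(z)$ be the positive root of $M^3+zM=1$, and define
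$$
W(z)=-\int_{-\infty}^{\infty}dy\;M''(z-y^2). \tag{6}
$$
Appendix A shows that $W$ has exactly one real zero $z_d$, and that
$$0.9247<z_d<0.9250 .$$

**Theorem 1.** *Let $T_c$ be a regular critical point. There is an $m$-independent interval around $T_c$ on which the following statements hold.*

*(a) Uniformly in $T$ and small $m\ge0$, excluding only the point $(T,m)=(T_c,0)$,*
$$
\partial_T\Sigma_1=\frac{D\ell}{4\pi}\,\ln\frac{T_c}{|T-T_c|+t_m}+O(1). \tag{7}
$$
*In particular, $T_{dec}=T_c$ exactly in the chiral limit.*

*(b) As $m\to0$, with $z_\chi=3\cdot4^{-2/3}\approx1.19055$,*
$$
\begin{aligned}
\tau&=T_c+O(m^{4/3}),\\
T_{dec}&=T_c+z_d\,t_m+O(m^{4/3}|\ln m|),\\
T_\chi&=T_c+z_\chi\,t_m+O(m^{4/3}).
\end{aligned} \tag{8}
$$
*Hence $\tau<T_{dec}<T_\chi$ for all sufficiently small $m>0$, and*
$$
\lim_{m\to0}\frac{T_{dec}-\tau}{T_\chi-\tau}=R=\frac{z_d}{z_\chi},\qquad 0.7766<R<0.7770 . \tag{9}
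$$

The proof is given in appendix B. The mechanism is that, near the critical point, the condensate depends on $T$ and $\theta$ through $T-T_c-\theta^2/\ell^2$. The angular integral therefore acts as a half-order integral in $T$. It turns the square root into a logarithmically divergent slope, with the same amplitude on both sides of $T_c$.

The theorem proves, for small masses, the inequality $T_{dec}>\tau$ expected in Ref. [6]. It also shows that the order reverses if the chiral transition is defined by the susceptibility.

### B. The ladder equation

For Eq. (3) the hypotheses can be proved.

**Theorem 2.** *Let $K_T$ be admissible.*

*(a) For $m>0$, Eq. (3) has exactly one bounded positive solution. For $m=0$ such a solution exists if and only if $\lambda(T,\varphi)>1$, and it is then unique. Completed by $B=0$ where $m=0$ and $\lambda\le1$, the solution is continuous in $(T,\varphi,m)$.*

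*(b) At every temperature, $\lambda$ is nonincreasing in $\varphi\in[0,\pi]$, and*
$$
\lambda(T,\varphi)\ge\lambda(T,\pi)+c(T)\cos^2(\varphi/2),\qquad c(T)>0 . \tag{10}
$$
*The chirally restored angles, if there are any, form one interval centered at $\pi$.*

*(c) Every $T_c$ with $\lambda(T_c,\pi)=1$ and $\partial_T\lambda(T_c,\pi)<0$ is a regular critical point. For almost every overall coupling $g^2$, this includes every temperature at which chiral symmetry is restored on heating.*

*(d) Suppose that $K_T(k)\le c_0/[k^2\ln(e+k^2/\Lambda_0^2)]$ for all $T$. Then $\pi-L(T)=O(1/\ln T)$ as $T\to\infty$, with a constant that depends only on $c_0$ and $\Lambda_0$.*

The proof is given in appendix C. The kernel (4) satisfies the bound in (d), uniformly in the regulator, as long as the fit parameters $a_{T,L}(T)$ of Ref. [3] stay above a positive constant. A transition then exists whenever the symmetry is broken at some temperature.

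Part (d) also answers, in ladder approximation, a question left open in Ref. [3]. The data there suggested that $L/\pi$ saturates below one. In the ladder equation it tends to one.

Existence results related to (a) are known at $T=0$ [12,13]. The uniqueness statement and the linear criterion have counterparts in BCS theory [14,15]. The main new ingredient is (b), which treats $\lambda$ as a Bloch band. It requires proof because band edges in periodic media need not lie at the periodic or antiperiodic point [16].

### C. Other dual order parameters

The proof of Theorem 1 applies equally to $\mathrm{Re}\,\Sigma_B$, with $D$ in (7) replaced by the amplitude of $B(\vec0,\omega_0)$. This requires the critical mode to be positive at that momentum, as it is in the ladder equation. The peaks from $\Sigma_1$ and $\Sigma_B$ then differ by at most $O(m^{4/3}|\ln m|)$, which accounts for their agreement in Ref. [3].

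The proof also applies to $(-1)^{n+1}\Sigma_n$ for every fixed $n$, with the same amplitude $D\ell/4\pi$. This includes the center-invariant moments $n=0$ and $n=N_c$. The peak therefore does not by itself signal the breaking of center symmetry, in line with Refs. [7,8].

The peak can be removed. The combination
$$
\widetilde\Sigma=\Sigma_1-(-1)^{N_c}\,\Sigma_{1+N_c}
$$
transforms under the center like the Polyakov loop. The logarithms in (7) cancel in it, so $\partial_T\widetilde\Sigma$ is bounded near $T_c$, uniformly as $m\to0$.

### D. Comparison with numerical results

We have not proved (H1)–(H3) for the coupled equations of Ref. [3]. The second order transition found there and the plateau opening at $\varphi=\pi$ are consistent with them, provided the sharp cutoff and the spline input are smoothed.

At finite mass Ref. [3] quotes $\tau=301(2)$, $T_\chi=305(1)$ and $T_{dec}=308(2)$ MeV. The first two values and Eq. (9) give $T_{dec}\approx304(1)$ MeV at leading order. This is about $1.8$ standard deviations below the quoted value if the errors are independent.

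The corrections to (9) are of relative order $m^{2/3}|\ln m|$ and may be sizable at that mass. Under our hypotheses, the ordering $T_\chi<T_{dec}$ of the central values must reverse as the mass is lowered.

## V. Summary and Conclusions

We have shown that at a regular critical point the chiral and dual-condensate transitions coincide exactly in the chiral limit, with the logarithmic singularity (7). A quark mass splits them in proportion to $m^{2/3}$, and the three transition temperatures obey the parameter-free relation (9). For ladder equations with admissible kernels these statements hold at almost every coupling, with no further hypothesis. For general truncations they hold under (H1)–(H3).

The results concern truncated equations at a fixed regulator. They do not cover truncations in which meson fluctuations produce $O(4)$ exponents [17]. Nor do they cover an exactly center-symmetric phase, where critical angles come in sets of $N_c$ and (H3) fails. Both extensions remain open.

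## Appendix A: The scaling function

The function $M$ is holomorphic in the strip $|\mathrm{Im}\,z|<1$. Its expansions at $z\to\pm\infty$ give
$$
M^{(j)}(z)=O\big((1+|z|)^{1/2-j}\big). \tag{A1}
$$
Hence $W$ is real analytic. From $z=1/M-M^2$ we obtain
$$
G_1\equiv-M'=\frac{M^2}{1+2M^3},\qquad G_2\equiv\frac1{3M^2+z}=\frac{M}{1+2M^3}. \tag{A2}
$$
Both functions vanish at $z=\pm\infty$, and each has a single, nondegenerate maximum. For $G_1$ it lies at $M=1$, that is $z=0$. For $G_2$ it lies at $M^3=1/4$, that is $z=z_\chi$. In particular $M''<0$ for $z<0$, so $W>0$ for $z\le0$.

**Taylor coefficients.** Put $w=M(-s)^{-3}$, so that $s=w^{-2/3}(1-w)$. One integration by parts turns the Mellin transform of $M(-s)^{-a}$ into a Beta integral. After $j$ further integrations by parts,
$$
\int_0^\infty ds\,s^{\sigma-1}(-\partial_s)^jM(-s)^{-a}=\frac a3\,\frac{\Gamma(\sigma)\,\Gamma\!\big(\frac{a-2\sigma+2j}{3}\big)}{\Gamma\!\big(1+\frac{a+\sigma-j}{3}\big)}
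$$
for $j<\sigma<j+a/2$. Both sides are analytic on the convex domain $0<\mathrm{Re}\,\sigma<j+\mathrm{Re}\,a/2$, so the identity holds there. Taking $a=-1$, $\sigma=1/2$ and $j=k+2$ gives
$$
W(z)=\sum_{k\ge0}b_kz^k,\qquad b_k=\frac{\sqrt\pi}{3\,k!}\,\frac{\Gamma\big(\frac{2k+2}{3}\big)}{\Gamma\big(\frac{1-2k}{6}\big)}
$$
near $z=0$.

**Differential equation.** The coefficients satisfy $b_2=-1/12$ and
$$27(k+2)(k+3)\,b_{k+3}=-(2k+5)^2\,b_k .$$
With $P=27+4z^3$, this means $PW''+24z^2W'+25zW=-9/2$. By analyticity the equation holds on the whole real line. For $Y=PW$ it reads
$$
Y''+\frac{z}{P}\,Y=-\frac92 . \tag{A3}
$$

The function $\eta=Y+2z^2$ obeys $\eta''+z\eta/P=-27/(2P)$. Infinity is a regular singular point with double exponent $1/2$, so $\eta=O(|z|^{1/2}\ln|z|)$. Therefore
$$
W(z)=-\frac1{2z}+O\big(|z|^{-5/2}\ln|z|\big),\qquad z\to\pm\infty . \tag{A4}
$$

**Uniqueness of the zero.** We have $Y(0)>0$, and $Y''\le-9/2$ as long as $z\ge0$ and $Y\ge0$. Thus $Y$ has a first positive zero $z_d$, and $Y'(z_d)<0$.

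Suppose there is a next zero $z_2$, so that $Y<0$ in between. Multiplying (A3) by $Y$ and integrating gives
$$
\int_{z_d}^{z_2}\Big(Y'^2-\frac zP\,Y^2\Big)dz=\frac92\int_{z_d}^{z_2}Y\,dz<0 .
$$
Since $z/P<1/(4z^2)$, this contradicts Hardy's inequality $\int Y'^2\ge\int Y^2/(4z^2)$. So $z_d$ is the only zero, and it is simple. Together with (A4), this gives positive constants $c,c'$ with
$$
c\,\frac{|z-z_d|}{1+z^2}\le|W(z)|\le\frac{c'}{1+|z|}. \tag{A5}
$$

**Location of the zero.** Equation (A3) is equivalent to
$$
Y(z)=Y_0(z)-\int_0^z(z-s)\,\frac{s\,Y(s)}{P(s)}\,ds,\qquad Y_0=27b_0+27b_1z-\tfrac94z^2,
$$
where $27b_0=3.880664\ldots$ and $27b_1=-2.103273\ldots$. On $[0,z_d]$ we have $0\le Y\le Y_0$.

Define the polynomial $I(z)=\int_0^z(z-s)\,s\,Y_0(s)\,ds$. It increases on $[0,0.925]$, and $0.3073<I(0.925)<0.3074$. Hence, for $z\le\min(z_d,0.925)$,
$$Y\ge Y_0-I/27\ge Y_0-0.0114 .$$
Since $Y_0$ is decreasing and $Y_0(0.9247)>0.0118$, we get $z_d>0.9247$.

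Suppose $z_d\ge0.925$. Using $P<30.17$ on $[0,0.925]$ and $Y_0(0.925)<0.0100$, we would have
$$
Y(0.925)<0.0100-\frac{0.3073-0.0114\cdot0.925^3/6}{30.17}<0,
$$
which is a contradiction. Thus $z_d<0.925$.

## Appendix B: Proof of Theorem 1

We use units with $T_c=1$. The letter $c$ denotes positive constants independent of $T$ and $m$.

**1. Exact normal form.** We use the division form of the Malgrange preparation theorem [19]. If $f(x;s)$ is smooth and $f(x;0)$ has a zero of order exactly three at $x=0$, then every smooth function can be written locally as
$$Qf+r_2(s)x^2+r_1(s)x+r_0(s)$$
with smooth $Q$ and $r_i$.

Apply this to $x^3$, with $s=(T-T_c,\theta,m)$, and average the identity over the symmetries (2). At the critical point $r_i=0$ and $Q=6/f_{xxx}>0$. All $r_i$ are even in $\theta$. The coefficient $r_1$ is even in $m$, while $r_0$ and $r_2$ are odd.

Shifting $x$ by $r_2/3$ removes the quadratic term. The constant term becomes $-mh$, with $h$ smooth and positive because $f_m<0$. Rescaling the shifted variable by $h^{1/3}$ gives a coordinate $\xi$ in which the DSE is exactly a cubic. Dividing $\Delta$ by this cubic, and averaging again, we find
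$$
\xi^3+u\,\xi=m,\qquad \Delta=d_1\xi+m\,(d_0+d_2\xi^2). \tag{B1}
$$
Here $u$ and the $d_i$ are smooth in $(T,\theta,m)$ and even in $m$, and $u$ is even in $\theta$. By (H2), at the critical point
$$u=0,\qquad \alpha\equiv u_T>0,\qquad \kappa\equiv-u_{\theta\theta}/2>0,\qquad d\equiv d_1>0 .$$

For $m>0$ the root $\xi$ never vanishes, and it is positive where $u>0$. By the continuity in (H3), the physical root is therefore
$$
\xi=\epsilon^{1/2}M(u/\epsilon),\qquad \epsilon=m^{2/3}.
$$
At $m=0$ it becomes $\sqrt{\max(-u,0)}$. We read off
$$
D=d\sqrt\alpha,\qquad \ell=\sqrt{\alpha/\kappa},\qquad t_m=\epsilon/\alpha+O(\epsilon^2).
$$
From (A1),
$$
|\partial_u^j\xi|\le c\,(|u|+\epsilon)^{1/2-j}. \tag{B2}
$$

**2. The angular integral.** As temperature variable we use
$$
v=u(T,0,m)=\alpha(T-T_c)+O\big((T-T_c)^2+m^2\big).
$$
Since $u$ is even in $\theta$ and $\kappa>0$, there is a smooth local coordinate $y\simeq\sqrt\kappa\,\theta$ in which $u=v-y^2$ exactly.

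Separate a neighborhood of $\theta=0$ with a smooth cutoff function. By (H3) the other angles give a smooth contribution. Thus
$$
\mathcal S\equiv(-1)^{n+1}\Sigma_n=\text{smooth}-\int dy\,\big[w\,\xi+m\,\tilde w\,\xi^2\big],
$$
where $\xi$ is evaluated at $u=v-y^2$. The weights $w$ and $\tilde w$ are smooth in $(y,v,m)$ and compactly supported in $y$. Only their even parts in $y$ contribute, so we take them even. At the critical point, for every $n$,
$$w(0)=w_0\equiv\frac{d}{2\pi\sqrt\kappa}.$$

Let $\rho=|v|+\epsilon<1/2$. Then
$$
\int\frac{|\xi_u|\,dy}{1+y^2}\le c\ln\frac1\rho . \tag{B3}
$$
Indeed, by (B2) the region $y^2\le2\rho$ contributes $O(1)$ by scaling, and outside it $|\xi_u|\le c/|y|$.

The first two $v$-derivatives of the $\tilde w$ term are $O(1)$, because $m/\epsilon$ is bounded. Hence
$$
\mathcal S_v=O\Big(\ln\frac1\rho\Big),\qquad \mathcal S_{vv}=-\int w\,\xi_{uu}\,dy+O\Big(\ln\frac1\rho\Big).
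$$

Now write $w(y)=w(0)+y\,r(y)$, where $r$ is smooth and $r'=O(1/(1+y^2))$. Since $y\,\xi_{uu}=-\frac12\partial_y\xi_u$, an integration by parts and (B3) give
$$
\int y\,r\,\xi_{uu}\,dy=\frac12\int r'\,\xi_u\,dy=O\Big(\ln\frac1\rho\Big).
$$
The constant part of $w$ gives $w(0)\,\epsilon^{-1}W(v/\epsilon)$. We have $w(0)=w_0+O(\rho)$, and $\epsilon^{-1}|W(v/\epsilon)|\le c/\rho$ by (A5). Therefore, uniformly in $v$ and $m$,
$$
\mathcal S_{vv}=\frac{w_0}{\epsilon}\,W\Big(\frac v\epsilon\Big)+O\Big(\ln\frac1\rho\Big). \tag{B4}
$$

**3. The logarithm.** Integrate (B4) from a fixed small negative $v$, where $\mathcal S_v=O(1)$. By (A4),
$$\mathcal S_v=\frac{w_0}{2}\ln\frac1\rho+O(1).$$
Now $v_T=\alpha+O(\rho)$ and $\alpha w_0/2=D\ell/4\pi$. Also, $\rho$ is comparable to $|T-T_c|+t_m$. This proves (7) for $m>0$.

On compact sets that avoid $T_c$, Eq. (B4) bounds $\partial_T^2\mathcal S$ uniformly in $m$. By the Arzelà-Ascoli theorem, $\mathcal S$ at $m=0$ is continuously differentiable there, and its derivative is the limit of those at $m>0$. So (7) also holds at $m=0$.

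**4. The peak of the dual condensate.** By (7), for small $m$ the maximum of the slope lies in the interior of the interval. The change of variable from $v$ to $T$, and any smooth normalization, add only terms $O(\mathcal S_v)$ to the condition for a stationary point. Equations (B4) and (A5) then show that every stationary point satisfies
$$
|v-z_d\epsilon|\le c\,\rho^2\ln(1/\rho).
$$
Shrink the interval and the range of $m$ until $c\rho\ln(1/\rho)\le1/2$. The inequality then implies $\rho\le4\epsilon$, and hence
$$v=z_d\epsilon+O(\epsilon^2|\ln\epsilon|).$$
This is the second line of (8).

**5. The chiral peaks.** Set $\theta=0$ and $z=v/\epsilon$. Equations (B1), (B2) and $v_m=O(m)$ give
$$
-\partial_T\Delta_\pi=v_Td_1\,\epsilon^{-1/2}G_1(z)+O(1),\qquad \partial_m\Delta_\pi=d_1\,\epsilon^{-1}G_2(z)+O(1).
$$
The prefactors are continuous and positive, and $G_{1,2}$ vanish at infinity. The maximizing values of $z$ therefore stay bounded, and they converge to $0$ and $z_\chi$, respectively.

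One more $T$-derivative gives the conditions $G_i'(z)=O(\epsilon)$ at the maxima, also in the presence of a smooth normalization. Both maxima of (A2) are nondegenerate, so $z=O(\epsilon)$ and $z=z_\chi+O(\epsilon)$, respectively. This proves the remaining lines of (8), and (9) follows. ∎

About the observable we used only that it is smooth, odd under the chiral symmetry, and has $d_1>0$. This justifies the extensions in section IV C.

## Appendix C: Proof of Theorem 2

We work with bounded continuous functions of $(n,\vec q)$ and write $N(B)=B/(q^2+B^2)$.

**1. Existence and uniqueness.** For $B\ge0$ we have $0\le N(B)\le1/(2|q|)$. The functions $KN(B)$ are therefore uniformly bounded and equicontinuous, and they vanish uniformly at infinity. This holds locally uniformly in $(T,\varphi)$, so they form a relatively compact set. For $m>0$, Schauder's theorem gives a solution $B\ge m$.

Let $B_1$ and $B_2$ be positive solutions for some $m\ge0$. Define
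$$
s=B_1+B_2,\qquad h=|B_1-B_2|,\qquad U_\pm=\frac{|q^2\pm B_1B_2|}{(q^2+B_1^2)(q^2+B_2^2)} .
$$
Adding and subtracting the two equations gives $K(U_+s)\le s$ and $h\le K(U_-h)$. Since $U_-=O(q^{-2})$, iterating the second inequality shows that $h$ decays faster than any power. The symmetry of $K$ now yields
$$
\langle U_+s,h\rangle\le\langle K(U_+s),U_-h\rangle\le\langle s,U_-h\rangle .
$$
As $U_-<U_+$ almost everywhere, $h=0$.

For $B_1=B_2=B$ we have $U_-=|N'(B)|$. The same inequalities, applied to the modulus of a null vector, show that $1-KN'(B)$ is injective. Since $KN'(B)$ is compact, the linearization at any positive solution is invertible.

**2. The criterion and continuity.** If $B>0$ solves (3) at $m=0$, then $\psi=N(B)$ satisfies $K\psi=(q^2+B^2)\psi$. Hence $\lambda>1$.

For any positive solution we have $KN(B)\le B$. The Schur test with weight $N(B)$ gives, for all $\psi$,
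$$
\langle\psi,K\psi\rangle\le\langle\psi,(q^2+B^2)\psi\rangle . \tag{C1}
$$
By definition, (C1) also holds for $B=0$ when $\lambda\le1$.

Take a sequence of such solutions with converging parameters. By compactness and dominated convergence, a subsequence converges uniformly to a nonnegative solution. This limit is either strictly positive or zero. If it is zero, then $m=0$, and (C1) for compactly supported $\psi$ implies $\lambda\le1$ at the limit point.

Letting $m\to0$ thus gives a positive solution whenever $\lambda>1$. Uniqueness identifies every subsequential limit, which proves continuity and hence (a). By the implicit function theorem, the solution is smooth in the parameters wherever it is positive.

**3. The inequality (10).** Go to position space on the slab $|x_4|\le\beta/2$, with $\beta=1/T$. The operator $K$ becomes multiplication by a bounded real function $V$, even in $x_4$. Equation (5) becomes
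$$
\lambda(T,\varphi)=\sup\frac{\int V|\psi|^2}{\int|\nabla\psi|^2},\qquad \psi(\vec x,\beta/2)=e^{i\varphi}\psi(\vec x,-\beta/2).
$$
Define the quadratic form $Q_\mu[\psi]=\int(\mu|\nabla\psi|^2-V|\psi|^2)$.

At $\varphi=\pi$, the operator $|q|^{-1}K|q|^{-1}$ is compact and self-adjoint, with a strictly positive kernel. By the Perron-Frobenius theorem its largest eigenvalue $\lambda_\pi$ is simple. The maximizer $\psi_0(q)$ of (5) is positive, and hence even in $\omega_n$ and in $\vec q$. Iterating $\lambda_\pi q^2\psi_0=K\psi_0$ shows that it decays rapidly.

In position space $\psi_0$ is thus smooth, real, even in $x_4$ and antiperiodic. It follows that **$\psi_0$ vanishes on both faces of the slab**.

Let $\nu(\vec x)=\partial_4\psi_0(\vec x,\beta/2)$. On the opposite face the derivative is $-\nu$. If $\nu$ were identically zero, the extension of $\psi_0$ by zero would be an $H^2$ function on $\mathbb R^4$ with $|\nabla^2\psi_0|\le c|\psi_0|$. By unique continuation [20], such a function vanishes everywhere if it vanishes on an open set. Hence $\nu\not\equiv0$.

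For any $\varphi\in[0,2\pi]$, take the trial function
$$
\psi=\psi_0-\delta\cos(\varphi/2)\,\eta,\qquad \eta=\nu(\vec x)\,e^{i\varphi x_4/\beta}.
$$
It satisfies the twisted boundary condition. We have $Q_{\lambda_\pi}[\psi_0]=0$. By Green's formula, the cross term between $\psi_0$ and $\eta$ is the boundary term $2\lambda_\pi\|\nu\|^2\cos(\varphi/2)$. Therefore
$$
Q_{\lambda_\pi}[\psi]=\cos^2(\varphi/2)\,\big(-4\delta\lambda_\pi\|\nu\|^2+\delta^2Q_{\lambda_\pi}[\eta]\big).
$$
For small $\delta>0$ the bracket is negative, uniformly in $\varphi$. Dividing by $\int|\nabla\psi|^2$, which is bounded, proves (10).

**4. Monotonicity.** For $0<\varphi<\pi$ write
$$\psi=\cos(\varphi/2)\,\psi_e+i\sin(\varphi/2)\,\psi_o,$$
with $\psi_e$ even and $\psi_o$ odd in $x_4$. The boundary condition becomes $\psi_e=\psi_o$ at $x_4=\beta/2$, independently of $\varphi$. Moreover,
$$
Q_\mu[\psi]=\cos^2(\varphi/2)\,Q_\mu[\psi_e]+\sin^2(\varphi/2)\,Q_\mu[\psi_o].
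$$

Suppose this is negative. If $Q_\mu[\psi_e]\le Q_\mu[\psi_o]$, the same pair gives a negative value at every smaller angle. Otherwise $Q_\mu[\psi_o]<0$, and replacing $\psi_e$ by $\mathrm{sign}(x_4)\psi_o$ gives a negative value at every angle.

Thus $\lambda(\varphi)>\mu$ implies $\lambda(\varphi')>\mu$ for $0\le\varphi'<\varphi$. Together with (10) and $\lambda(2\pi-\varphi)=\lambda(\varphi)$, this proves (b).

**5. Regularity of the critical point.** At $(T_c,\pi)$ and $B=0$ the linearization is $1-Kq^{-2}$, the identity minus a compact operator. Bounded eigenfunctions of $Kq^{-2}$ with nonzero eigenvalue decay rapidly. The kernel is therefore spanned by $h_0=q^2\psi_0>0$, and the left null vector is $\psi_0$. This gives (H1).

Normalize $\langle\psi_0,h_0\rangle=1$. The eigenvalue $\lambda$ is algebraically simple, so it and its spectral projection depend smoothly on $(T,\varphi)$. Using this projection in the reduction gives
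$$
f=\big(1-\lambda(T,\varphi)\big)\,x+x^3\int_q\frac{h_0^4}{q^4}-m\int_q\psi_0+\dots,
$$
where the last two coefficients are evaluated at the critical point. Hence $f_{xxx}>0$, $f_m<0$ and $f_{xT}=-\partial_T\lambda>0$. Equation (10) gives $f_{x\theta\theta}\le-c(T_c)/2<0$. Finally,
$$\partial_x\Delta=4N_c\int_qe^{-q^2/\Lambda^2}\psi_0>0 .$$
This is (H2).

For $\varphi\ne\pi$, Eq. (10) gives $\lambda(T_c,\varphi)>1$. The solution is then positive and, by step 2, smooth. This is (H3).

The function $\lambda(T,\pi)/g^2$ is smooth and independent of $g^2$. By Sard's theorem, $1/g^2$ is a regular value of it for almost every $g^2$. Then $\partial_T\lambda\ne0$ wherever $\lambda=1$, and the sign is negative where the symmetry is restored on heating. This proves (c).

**6. Large temperatures.** Let $0<\varphi\le\pi$, so that $\|\nabla\psi\|\ge T\varphi\|\psi\|$. In (5) we may take $\psi(q)\ge0$ and bound the kernel pointwise. Let $T\gg\Lambda_0$, and split the kernel at $k^2=T\Lambda_0$.

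The lower part contains only the zero Matsubara mode. Its integral is at most $c\,T(T\Lambda_0)^{1/2}$, so it contributes at most $c\,(\Lambda_0/T)^{1/2}/\varphi^2$ to $\lambda$.

The upper part is bounded by $c_0/[k^2\ln(T/\Lambda_0)]$. With $r=|\vec x|$, the position space form of $1/k^2$ is
$$
\sum_j\frac1{4\pi^2\,[r^2+(x_4+j\beta)^2]}\le\frac1{4\pi^2r^2}+\frac T{4\pi r}.
$$
Hardy's inequality in three dimensions gives $\|\psi/r\|\le2\|\nabla\psi\|$. Hence also $T\int|\psi|^2/r\le(2/\varphi)\|\nabla\psi\|^2$. Altogether,
$$
\lambda(T,\varphi)\le\frac{c}{\varphi\ln(T/\Lambda_0)}+\frac{c}{\varphi^2}\Big(\frac{\Lambda_0}T\Big)^{1/2}.
$$
For large $T$ this is below one whenever $\varphi\ge c'/\ln(T/\Lambda_0)$ with a suitable $c'$. This proves (d). ∎
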